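\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\lbar}{\underline{L}}
\newcommand{\abar}{\underline{\alpha}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Price's law for the Maxwell system on Vaidya]{Price's law for the spin $\pm1$ Teukolsky equations and the Maxwell system on Vaidya black holes}
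\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove sharp decay for the Maxwell field on Vaidya black holes whose mass $m(v)$ stays between two positive constants and has small oscillation on intervals of unit length. The mass need not converge, and no bound on its derivatives is assumed. A field which is Coulombian outside an outgoing light cone approaches the Coulomb solution at the rate $v^{-5}$ for bounded $r$, and obeys Price's rates up to null infinity. Its tail is proportional to the instantaneous mass, up to an error controlled by the recent oscillation of $m$. Price's law does not persist multipole by multipole: if $m$ is periodic and not constant, the quadrupole decays like $v^{-6}$ rather than $v^{-7}$. The proof never commutes with a time derivative. It combines a Morawetz estimate adapted to the moving photon sphere with weighted estimates for iterated integrals of the field along ingoing cones.
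\end{abstract}

\maketitle

\section{Introduction}

The Maxwell system is the simplest tensorial model for the black hole stability problem. On the Schwarzschild spacetime, decay was first proved by Blue \cite{Blue}. Sterbenz and Tataru \cite{ST} proved local energy decay on a class of stationary, spherically symmetric black holes. Pasqualotto \cite{Pas} transformed the spin $\pm1$ Teukolsky equations on Schwarzschild into the Fackerell--Ipser equation \cite{FI}, and obtained the rate $v^{-1}$ for bounded $r$, together with peeling estimates.

For localized data, Price \cite{Price} predicted the rate $v^{-5}$. Ma and Zhang \cite{MZ} proved this on Schwarzschild, with the precise asymptotics. For the Teukolsky equations on Kerr, see \cite{MZ2} and the work of Millet \cite{Mil}. All these sharp results use the stationarity of the metric.

On non-stationary backgrounds, the best result for the Maxwell system that we know of is due to Metcalfe, Tataru and Tohaneanu \cite{MTT}. Assuming local energy decay and a zero frequency estimate, they obtain the rate $v^{-4}$. They need no symmetry. However, the $O(r^{-1})$ part of their metric is stationary, and the rest obeys symbol bounds with respect to the scaling vector field.

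More is known for scalar waves; see \cite{DR05,MTT0} for upper bounds. Luk and Oh \cite{LO} and Gajic and Kehrberger \cite{GK} computed the tails on backgrounds which become stationary at a polynomial rate, with corresponding bounds for weighted time derivatives. They found that higher multipoles generically decay one power more slowly than Price's law predicts. Peeling and scattering for scalar waves on Vaidya spacetimes were studied by Coudray \cite{Cou}.

\subsection{Maxwell: why a variable mass?}

A black hole may accrete in irregular bursts, and its mass may converge arbitrarily slowly. It is natural to ask which features of Price's law survive in this situation. We study the question for the Vaidya metrics
\begin{equation}\label{eq:metric}
g=-\Big(1-\frac{2m(v)}{r}\Big)dv^2+2\,dv\,dr+r^2g_{\Sp}.
\end{equation}
We assume that $M_-\le m\le M_+$, where $M_+/M_-$ is arbitrary, and that $m$ has small oscillation on unit intervals. From some time on, this holds for every $m$ with a positive limit, and so for every bounded accretion history. It also holds for $m=2+\sin\sqrt v$, and for $m=1+\varepsilon\sin e^v$ with $\varepsilon$ small.

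After subtraction of the Coulomb field, the rates for the null components compare as follows.
\begin{center}
\begin{tabular}{lcccc}
 & bounded $r$ & $\alpha$ & $\rho,\sigma$ & $\abar$\\ \hline
\cite{Pas}, Schwarzschild & $v^{-1}$ & $r^{-3}u^{-1/2}$ & $r^{-2}u^{-1/2}$ & $r^{-1}u^{-1}$\\
\cite{MTT}, conditional & $v^{-4}$ & $v^{-3}u^{-1}$ & $v^{-2}u^{-2}$ & $v^{-1}u^{-3}$\\
\cite{MZ}, Schwarzschild & $v^{-5}$ & $v^{-3}u^{-2}$ & $v^{-2}u^{-3}$ & $v^{-1}u^{-4}$\\
Theorem \ref{thm:decay}, variable mass & $v^{-5}$ & $v^{-3}u^{-2}$ & $v^{-2}u^{-3}$ & $v^{-1}u^{-4}$
\end{tabular}
\end{center}
Thus the sharp rates hold unconditionally on black holes which need never settle down. We also find the leading term (Theorem \ref{thm:tail}), and show that the stationary rate fails for the quadrupole (Theorem \ref{thm:higher}).

\subsection{Outline of the paper}

Section \ref{sec:idea} explains the method, Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:results} states the results. The integrated estimates are proved in Section \ref{sec:FI}. We sharpen them for a fixed multipole in Section \ref{sec:fixed}, and deduce the pointwise bounds in Section \ref{sec:decay}. The tails are computed in Section \ref{sec:tails}. The Appendix contains the derivation of the null equations.

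\section{Motivation and main idea}\label{sec:idea}

This section is only a guide to the proofs. Let $x=1/r$ and $h=x^2-2m(v)x^3$. If there is no incoming radiation, the Fackerell--Ipser equation for the multipole $\ell$ can be integrated along ingoing cones, and becomes
\[
2\partial_v\psi-h\,\partial_x\psi+\ell(\ell+1)\int_0^x\psi\,dx'=0 .
\]
The usual physical space route to sharp decay \cite{AAG,MZ} extends the $r^p$ method of Dafermos and Rodnianski \cite{DRrp} by commuting with $\partial_v$ and with $r^2$ times the outgoing derivative. Both operations differentiate $m$, so neither is available to us.

The transformation used in \cite{Pas} to pass from $\alpha$ to $\psi$ is, in these variables, the derivative $\partial_x$. We iterate it in the opposite direction. The $k$-fold integral $\Psi_k=\partial_x^{-k}\psi$ solves a transport equation which contains no derivative of $m$, and whose damping grows with $k$. For $k\le\ell$ its main nonlocal term has a good sign. This gives a hierarchy of weighted estimates, which may be viewed as dual to the $r^p$ hierarchy at past null infinity.

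The hierarchy has to be coupled to a Morawetz estimate. The photon sphere of \eqref{eq:metric} moves, and its position depends on $m$ nonlocally; see \cite{KAKO}. We construct a multiplier which follows it. For asymptotically stationary metrics, microlocal estimates adapted to the perturbed trapping are due to Hintz \cite{Hin}. At the horizon we use the redshift effect \cite{DRred}.

For $\ell=1$, the only nonlocal term in the equation for $\Psi_1$ is $12m(v)\int_0^x x'\Psi_1\,dx'$. The outgoing pulse lies at $r\approx v/2$, and contributes a multiple of $m(v)v^{-5}$ to this term. This is the source of the tail. To extract it we subtract an explicit approximate solution, as in the work of Gajic \cite{Gaj}.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{The spacetime}

Fix $0<M_-\le M_+$. Let $m$ be a smooth function on $[0,\infty)$ such that
\begin{equation}\label{eq:hyp}
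M_-\le m\le M_+,\qquad |m(v)-m(v')|\le\varepsilon\quad\text{whenever }|v-v'|\le1 .
\end{equation}
Smoothness is used only qualitatively. We adopt the following notation.
\begin{itemize}
\item $\jb t:=1+|t|$, and $t_+:=\max\{t,0\}$.
\item $M(v):=\int_v^{v+1}m$. Then $|m-M|\le\varepsilon$ and $|dM/dv|\le\varepsilon$.
\item $x:=1/r$ and $h:=x^2-2mx^3$. The outgoing and ingoing null vector fields are
\[
L:=\partial_v+\tfrac12\big(1-\tfrac{2m}r\big)\partial_r=\partial_v-\tfrac12h\,\partial_x,\qquad \lbar:=-\partial_r=x^2\partial_x .
\]
\item $\Reg:=\{v\ge0,\ r\ge1.99\,M(v)\}=\{v\ge0,\ 0<x\le X(v)\}$. For small $\varepsilon$, both $L$ and $\lbar$ point out of $\Reg$ along $x=X$. Hence $\Reg$ contains the part $v\ge0$ of the black hole exterior and of the event horizon.
\item Given $R\ge4M_+$, let $\mathcal C_R$ be the outgoing cone issuing from $(v,r)=(0,R)$. We set $u:=v$ for $r\le R$. Between $r=R$ and $\mathcal C_R$ we extend $u$ by $Lu=0$, and outside $\mathcal C_R$ we set $u:=0$.
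\end{itemize}

For $r\ge R$ we have $\frac14\le Lr\le\frac12$. Regard $r$ as a function of $(u,v)$. Then $-\partial_ur=Lr$ at $r=R$, and $L(\partial_ur)=mr^{-2}\partial_ur$. Also $\int mr^{-2}dv\le1$ along each ray. Therefore, between $r=R$ and $\mathcal C_R$,
\begin{equation}\label{eq:rays}
\begin{gathered}
\tfrac14\le-\partial_ur\le2,\qquad 2(r-R)\le v-u\le4(r-R),\\
v-u=2r+O(\log(2+v)).
\end{gathered}
\end{equation}
In particular $\jb v$ is comparable to $\jb u+r$ inside $\mathcal C_R$.

\subsection{The null decomposition of the Maxwell system}

Let $F$ be a smooth real two-form on $\Reg$ with $dF=0$ and $d\star F=0$. The symbols $D$, $\dive$, $\curl$, $\Delta$ and $\epsilon_{AB}$ refer to the unit sphere, and $({}^*\omega)_A=\epsilon_{AB}\omega^B$. We define
\[
\alpha_A:=r^{-1}F(e_A,L),\quad \abar_A:=r^{-1}F(e_A,\lbar),\quad \rho:=F(\lbar,L),\quad \sigma:=\tfrac12r^{-2}\epsilon^{AB}F_{AB},
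\]
where $e_A$ is an orthonormal frame of the unit sphere. The Maxwell system is equivalent to
\begin{gather}
(\dive-i\curl)(r\alpha)=L\big(r^2(\rho+i\sigma)\big),\quad
(\dive+i\curl)(r^3\abar)=-\partial_x\big(r^2(\rho+i\sigma)\big),\label{eq:mw1}\\
2\partial_x(r\alpha)=r^2(D\rho+{}^*D\sigma),\qquad
(2L-h_x)(r^3\abar)=r^2(-D\rho+{}^*D\sigma);\label{eq:mw2}
\end{gather}
see Appendix \ref{app}. By \eqref{eq:mw1}, the spherical mean of $r^2(\rho+i\sigma)$ is a constant $q=q_E+iq_B$. We set
\[
\psi:=r^2(\rho+i\sigma)-q .
\]
The operators $\dive\pm i\curl$ map real one-forms bijectively onto complex functions of mean zero. Applying them to \eqref{eq:mw2} shows that, given \eqref{eq:mw1}, each equation in \eqref{eq:mw2} is equivalent to the \textbf{Fackerell--Ipser equation}
\begin{equation}\label{eq:FI}
2\partial_xL\psi=\Delta\psi .
\end{equation}
Thus Maxwell fields correspond bijectively to pairs $(q,\psi)$, where $\psi$ solves \eqref{eq:FI} and has mean zero. The Coulomb fields are those with $\psi=0$. We call $F$ \textbf{$R$-localized} if $\psi=0$ outside $\mathcal C_R$.

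\subsection{The Teukolsky equations and their integrals}

We expand the real and imaginary parts of $\psi$ in real spherical harmonics. When a degree $\ell\ge1$ has been fixed, $\psi(v,x)$ denotes one such coefficient, and
\[
\lambda:=\ell(\ell+1),\qquad\lambda_k:=\lambda-k(k+1).
\]
A function is \textbf{regular} if it is smooth and vanishes for small $x$, locally uniformly in $v$. On regular functions, $\partial_x$ has the inverse $\partial_x^{-1}=\int_0^x$. For $k\in\mathbb Z$ we set $\Psi_k:=\partial_x^{-k}\psi$ and
\begin{equation}\label{eq:Tk}
\begin{aligned}
\T_k\Phi&:=2L\Phi+kh_x\Phi+\lambda_k\partial_x^{-1}\Phi-m\K_k\Phi,\\
\K_k\Phi(x)&:=2k(k+1)\int_0^x\big[(k-1)x-(k+2)x'\big]\Phi(x')\,dx'.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:inter}
On regular functions, $\partial_x\T_k=\T_{k-1}\partial_x$. Consequently, a regular $\psi$ solves \eqref{eq:FI} if and only if $\T_k\Psi_k=0$ for one, and then for every, $k\in\mathbb Z$.
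\end{proposition}

\begin{proof}
Since $h_{xx}=2-12mx$ and $h_{xxx}=-12m$, we can write
\[
\T_k=2L+kh_x+\big(\lambda-\tfrac12k(k+1)h_{xx}\big)\partial_x^{-1}+\tfrac16k(k+1)(k+2)h_{xxx}\partial_x^{-2}.
\]
The identity follows by differentiation, using $[\partial_x,2L]=-h_x\partial_x$ and $\partial_x^4h=0$. Equation \eqref{eq:FI} reads $\partial_x\T_0\psi=0$.
\end{proof}

By \eqref{eq:mw1} and $\T_0\psi=0$, on each multipole we have
\begin{equation}\label{eq:reconstruct}
(\dive-i\curl)(r\alpha)=-\tfrac12\lambda\Psi_1,\qquad(\dive+i\curl)(r^3\abar)=-\Psi_{-1}.
\end{equation}
The differential equations $\partial_x\T_{\pm1}\Psi_{\pm1}=0$ are the \textbf{spin $\pm1$ Teukolsky equations}.

The operator $\T_k$ is a transport operator along $L$ plus a Volterra operator, and backward integral curves of $L$ stay in $\Reg$. So Picard iteration solves $\T_k\Phi=G$ uniquely in the class of regular functions, given regular $G$ and regular data at $v=s$. If $U(t,s)$ is the homogeneous propagator, then
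\begin{equation}\label{eq:duhamel}
\Phi(t)=U(t,s)\Phi(s)+\frac12\int_s^tU(t,v)G(v)\,dv .
\end{equation}
The iteration also shows that data at $v=0$ which vanish for $r\ge R$ produce a homogeneous solution which vanishes outside $\mathcal C_R$.

\section{Statements of the main results}\label{sec:results}

Below, $n$ is a sufficiently large absolute integer, and $\varepsilon_0>0$ depends only on $M_\pm$. We assume that $m$ satisfies \eqref{eq:hyp} with $\varepsilon\le\varepsilon_0$, and that $F$ is an $R$-localized Maxwell field on $\Reg$. We measure its data by
\[
\D^2:=\sum_{j=0}^2\int_0^{X(0)}\!\!\int_{\Sp}\big|\partial_x^j(1-\Delta)^n\psi\big|^2\Big|_{v=0}\,d\Sp\,dx .
\]
The constant $C$ depends only on $M_\pm$ and $R$.

\begin{theorem}[Price's law for all the components]\label{thm:decay}
Everywhere in $\Reg$,
\[
|\alpha|\le\frac{C\D}{\jb v^3\jb u^2},\qquad
\Big|\rho-\frac{q_E}{r^2}\Big|+\Big|\sigma-\frac{q_B}{r^2}\Big|\le\frac{C\D}{\jb v^2\jb u^3},\qquad
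|\abar|\le\frac{C\D}{\jb v\jb u^4}.
\]
\end{theorem}

The recent oscillation of the mass is measured by
\[
\omega(v):=\int_0^v\jb{v-s}^{-5/4}|m(v)-m(s)|\,ds .
\]
Since $|m(v)-m(s)|\le\min\{\varepsilon\jb{v-s},M_+\}$, we always have $\omega=O(\varepsilon^{1/4})$. If the oscillation of $m$ on $[v,v+1]$ tends to zero, then $\omega(v)\to0$ by dominated convergence. This is the case if $m$ converges, or if $dm/dv\to0$.

\begin{theorem}[The leading term]\label{thm:tail}
Let $\psi_{\ell=1}$ be the dipole part of $\psi$. The limit
\[
I:=\lim_{v\to\infty}\int_R^\infty r^2\,\partial_x^{-1}\psi_{\ell=1}\,dr
\]
exists, and is a spherical harmonic of degree one with $\norm I_\infty\le C\D$. For $v\ge1$ and $r\le R$,
\begin{equation}\label{eq:tail}
\Big|\rho+i\sigma-\frac q{r^2}-\frac{128\,m(v)\,I}{v^5}\Big|\le\frac C{v^5}\Big(\omega(v)\norm I_\infty+v^{-1/5}\D\Big).
\end{equation}
Moreover, for every such $m$ there is an uncharged localized field with
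\[
\liminf_{v\to\infty}\ v^5\inf_{r\le R}\ \sup_{\Sp}|\rho|>0 .
\]
\end{theorem}

On Schwarzschild, the multipole $\ell$ decays like $v^{-2\ell-3}$ for bounded $r$ \cite{MZ}. Here the situation is different.

\begin{theorem}[Higher multipoles]\label{thm:higher}
For each $\ell\ge2$, the multipole $\ell$ of $F$ is $O(v^{-2\ell-2})$ for bounded $r$. If $m$ is periodic and not constant, there are a localized field supported on $\ell=2$ and a radius $R'$ such that
\[
\limsup_{v\to\infty}\ v^6\sup_{r\le R'}\ \sup_{\Sp}|\rho|>0 .
\]
\end{theorem}

\begin{remark}
By Proposition \ref{prop:inter}, every regular solution of one Teukolsky equation is the $\Psi_1$, or the $\Psi_{-1}$, of a unique solution $\psi$. So the results also apply to each Teukolsky equation on its own.
\end{remark}

\begin{remark}
If \eqref{eq:hyp} holds only for $v\ge v_0$, one applies the theorems with $v_0$ as the initial time.
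\end{remark}

\begin{remark}
For constant $m$, the rates and the form of the leading term are those of \cite{MZ}. The new content is the case of variable mass. Our data are more localized than those of \cite{Pas}. Some such restriction is necessary, because a nonzero Newman--Penrose constant gives the rate $v^{-4}$ already on Schwarzschild \cite{MZ}. Unlike \cite{MTT,LO,GK}, we rely on the spherical symmetry of the background. We have not optimized $n$.
\end{remark}

\section{Estimates on the Fackerell--Ipser equation}\label{sec:FI}

Fix $x_1\in(0,1/(12M_+)]$, and write $H^j:=H^j(x_1,X(v))$ and $L^2:=L^2(0,X(v))$. The notation $f\lesssim g$ means $f\le Cg$, and $f\preceq g$ means $f\le C\lambda^Ng$. Here $C$ may depend on $M_\pm$, on $x_1$ and on the indices $k,p$ below, but not on $m$ or $\lambda$. The exponent $N$ depends only on $k$. All smallness conditions on $\varepsilon$ will involve only $M_\pm$.

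\subsection{Morawetz estimate}

\begin{lemma}\label{lem:mor}
There is a function $\gamma(v)=1+O(\varepsilon)$, determined by $m$, with the following property. Let $\psi$ be a regular solution of $\T_0\psi=G$ for $s\le v\le t$, and suppose that $\psi(s)$ and $G$ vanish for $x\le x_1$. Then
\begin{multline*}
\norm{\psi(t)}_{L^2}^2+\int_s^t\!\!\int_0^X\big(1+\lambda(3Mx-\gamma)^2\big)\psi^2\,dx\,dv\\
\lesssim\lambda\norm{\psi(s)}_{H^1}^2+\lambda\int_s^t\norm G_{H^1}\norm\psi_{H^1}\,dv .
\end{multline*}
\end{lemma}

\begin{proof}
\textbf{Step 1: the identity.} Let $y=3Mx$ and $d\tau=dv/(3M)$. Then $y\in(0,Y]$, where $Y=3/1.99\in(1.5,1.51)$. In this proof, primes and dots denote $\partial_y$ and $\partial_\tau$, and $\Psi=\int_0^y\psi\,dy$. The equation becomes
\[
2\dot\psi=H\psi'-\lambda\Psi+3MG,\qquad H=H_0+\mu_1(\tau)y+\mu_3(\tau)y^3,\qquad H_0=y^2-\tfrac23y^3 .
\]
Here $\mu_1=-6\,dM/dv$ and $\mu_3=\frac23(1-m/M)$ are $O(\varepsilon)$. Consider
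\[
Q:=\int_0^Y\big(a\psi'^2+(\lambda b+c)\psi^2\big)dy,\qquad b=\tilde b+\tfrac1{24}\big(\tfrac1y-2\big)_+,\qquad c=2\big(\tfrac34-y\big)_+^2 .
\]
The functions $a$, $\tilde b$ and a further function $e$, all depending on $(\tau,y)$, will be chosen below. We differentiate $Q$, integrate by parts, and use
\[
(2e\psi\Psi-e'\Psi^2)'=2e\psi'\Psi+2e\psi^2-e''\Psi^2 .
\]
For $G=0$ the result is
\begin{equation}\label{eq:Qdot}
\begin{aligned}
-2\dot Q={}&\int_0^Y\Big\{\sA\psi'^2+2\lambda e\psi'\Psi+\lambda^2\sC\Psi^2+\big[\lambda(\sB+2e)+(cH)'\big]\psi^2+\lambda\sD\Psi^2\Big\}dy\\
&+\Big\{-aH\psi'^2+\lambda\big[(a-bH)\psi^2-2e\psi\Psi+(\lambda b+e')\Psi^2\big]\Big\}_{y=Y},
\end{aligned}
\end{equation}
where
\begin{gather*}
\sA=a'H-aH'-2\dot a,\qquad\sB=(bH)'-a'-2\dot b,\qquad\sC=-\tilde b',\\
\sD=-e''-c'+\frac{\lambda}{24y^2}\mathbf 1_{y<1/2}.
\end{gather*}
We shall arrange that $a\ge0$, that $b\ge1$, that the boundary term is nonnegative, and that
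\begin{equation}\label{eq:goal}
\sC\ge\tfrac12,\qquad\sA\sC\ge e^2,\qquad\sB+2e+\tfrac12\min\{(cH)',0\}\gtrsim(y-\gamma)^2,\qquad\sD\ge\tfrac14 .
\end{equation}

\textbf{Step 2: constant mass.} Put $z=y-1$ and, for a small absolute constant $\theta\in(0,\frac12]$,
\[
a_0=(1+y)H_0+z_+^4,\qquad b_0=3-y,\qquad e_0=(1-\theta z^2)H_0 .
\]
Let $\sA_0,\sB_0,\sC_0$ be the coefficients formed with $H_0,a_0,b_0$. Using $H_0'=-2yz$, we find $\sC_0=1$ and
\begin{equation}\label{eq:static}
\begin{aligned}
\sA_0\sC_0-e_0^2&=\theta z^2(2-\theta z^2)H_0^2+z_+^3\,y\big(2-\tfrac23y^2\big),\\
\sB_0+2e_0&=z^2\big(4\min\{y,1\}-2\theta H_0\big).
\end{aligned}
\end{equation}
Both right hand sides are $C^2$, are positive on $(0,Y]\setminus\{1\}$, and have positive second derivative at $y=1$. For $y\le\frac34$ we have $(cH_0)'\ge-(3-4y)y^2\ge-4yz^2$, because $8y^2-11y+4>0$. Hence
\begin{equation}\label{eq:static2}
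\sB_0+2e_0+\tfrac12\min\{(cH_0)',0\}\ge z^2\min\{y,1\}.
\end{equation}
We fix $\theta$ so that $-e_0''-c'=\max\{1,4y-2\}+O(\theta)\ge\frac12$.

The function $a_0$ is positive on $(0,Y]$. At $y=Y$ we have
\[
H_0<0,\qquad a_0>0.02,\qquad|e_0|<0.02,\qquad2b_0+e_0'>1 .
\]
We shall take $(a,b,e)=(a_0,b_0,e_0)$ near $Y$. Since $\lambda\ge2$, the boundary term in \eqref{eq:Qdot} is then nonnegative for small $\varepsilon$.

\textbf{Step 3: the moving photon sphere.} Extend $\mu_1,\mu_3$ as constants to $\tau<0$, and consider the system
\[
\dot\gamma=\tfrac16\xi^2-\tfrac12H(\tau,\gamma),\qquad\dot\xi=-\tfrac12H'(\tau,\gamma)\,\xi .
\]
For $H=H_0$ it has the equilibrium $(1,1)$, and its linearization $\mathcal A$ there has eigenvalues $\pm1/\sqrt3$. So $d/d\tau-\mathcal A$ has a bounded inverse on bounded continuous functions on $\mathbb R$. The contraction principle gives a solution with
\[
|\gamma-1|+|\xi-1|+|\dot\gamma|+|\dot\xi|=O(\varepsilon).
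\]

Fix a cutoff $\varpi(y)$, supported in $(\frac34,\frac54)$ and equal to one near $1$. On $[\frac12,Y]$ we set
\[
(a,\tilde b,e)=(a_0,b_0,e_0)+\varpi\cdot(P_1,P_2,P_3).
\]
The $P_i$ are affine in $y$, and are determined by the following conditions at $y=\gamma(\tau)$:
\[
a=\tfrac23\xi,\quad a'=\tfrac13\xi,\qquad b=\frac2\xi,\quad b'=-\frac1\xi,\qquad e=-\tfrac12\sB,\quad e'=-\tfrac12\sB'.
\]
The coefficients of $P_1,P_2,\dot P_1,\dot P_2$ are $O(\varepsilon)$. So are those of $P_3$, since $\sB_0+2e_0$ has a double zero at $1$. Note that \eqref{eq:Qdot} contains no time derivative of $e$.

Let $\eta=\xi^2/3$. At $y=\gamma$ we have $a=\eta b$ and $a'=-\eta b'$. Differentiating the first four conditions along $\gamma$ gives
\[
2\dot f=-H'f-(\eta-H)f'\quad(f=a,a'),\qquad2\dot f=H'f-(\eta-H)f'\quad(f=b,b').
\]
It follows that, at $y=\gamma$,
\begin{gather*}
\sA=\eta^2\sC,\qquad\sB=-2\eta\sC,\\
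\sA'=\eta a''-aH''+a'H',\qquad\sB'=\eta b''+b'H'+bH''-a'',\qquad\sC'=-b''.
\end{gather*}
In particular $\sA'+\eta\sB'+\eta^2\sC'=0$. So $4\sA\sC-\sB^2$ vanishes at $\gamma$ together with its first derivative. By the choice of $e$, the same is true of $\sA\sC-e^2$ and $\sB+2e$.

These two functions differ from \eqref{eq:static} by $O(\varepsilon)$ in $C^2[\frac12,Y]$. Hence they are $\gtrsim(y-\gamma)^2$ in a fixed neighbourhood of $1$, on which $c=0$. Outside that neighbourhood, the lower bounds of Step 2 are strict and survive the perturbation. This proves \eqref{eq:goal} on $[\frac12,Y]$.

\textbf{Step 4: the region $y<\frac12$.} Let $\vartheta$ be a smooth nondecreasing function of $y/y_0$, equal to $0$ for $y\le y_0$ and to $1$ for $y\ge2y_0$. We take $(a,\tilde b,e)=(\vartheta a_0,b_0,\vartheta e_0)$, so that $\sC=1$. The singular part of $b$ contributes to $\sB$ the term
\[
\tfrac1{24}\big((\tfrac1y-2)H\big)'=\tfrac1{24}\big(1-\tfrac{16}3y+4y^2\big)+O(\varepsilon).
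\]
On $[2y_0,\frac12]$, this and \eqref{eq:static2} bound the third expression in \eqref{eq:goal} below by $\frac1{24}-O(\varepsilon)$. On $(0,2y_0]$, that expression equals $\frac1{24}+O(y_0)+O(\varepsilon)$, and $e''=O(1)$ uniformly in $y_0$. So the last two conditions in \eqref{eq:goal} hold for a small absolute constant $y_0$.

For $y\le y_0$ we have $\sA=e=0$. On $[y_0,\frac12]$, if $\varepsilon$ is small, then $H>0$ and
\[
\sA=\vartheta\big(H_0^2+O(\varepsilon)\big)+\vartheta'a_0H\ge\vartheta e_0^2\ge e^2 .
\]
This completes the proof of \eqref{eq:goal}.

\textbf{Step 5: conclusion.} Since $\lambda\ge2$, the right hand side of \eqref{eq:Qdot} controls
\[
E:=\int_0^Y\Big\{\big(\lambda\Psi+\sC^{-1}e\psi'\big)^2+\lambda(y-\gamma)^2\psi^2+\lambda\Psi^2\Big\}dy .
\]
On $[\frac34,\frac54]$ we have $e\gtrsim1$. Interpolation on that interval gives
\[
\int\psi^2\lesssim\lambda^{-1}\int\psi'^2+\lambda\int\Psi^2\lesssim E .
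\]
Thus $\int_0^Y\psi^2\lesssim E$. The source adds $O(\lambda\norm G_{H^1}\norm\psi_{H^1})$ to $\dot Q$. Finally, $Q\gtrsim\norm\psi_{L^2}^2$, and the support assumption gives $Q\lesssim\lambda\norm\psi_{H^1}^2$ at $v=s$. Integration in $\tau$ proves the lemma.
\end{proof}

\subsection{The redshift estimate}

\begin{lemma}\label{lem:red}
Under the assumptions of Lemma \ref{lem:mor},
\[
\norm{\psi(t)}_{L^2}^2+\norm{\psi(t)}_{H^2}^2+\int_s^t\big(\norm\psi_{L^2}^2+\norm\psi_{H^2}^2\big)dv\preceq\norm{\psi(s)}_{H^2}^2+\int_s^t\norm G_{H^2}^2\,dv .
\]
\end{lemma}

\begin{proof}
For $j=1,2$, Proposition \ref{prop:inter} gives
\[
2L\partial_x^j\psi-jh_x\partial_x^j\psi=\partial_x^jG+O\big(\lambda|\partial_x^{j-1}\psi|\big).
\]
With $y=3Mx$ as above, let
\[
\varphi:=\min\Big\{x,\frac1{3M_+}\Big\}+\min\Big\{\max\Big\{y,\frac{M_-}{M_+}\Big\},\frac54\Big\}.
\]
We have $-Lx=h/2$ and $-Ly=H/(6M)$. So for small $\varepsilon$, $-L\varphi\ge0$ almost everywhere, and $-L\varphi\gtrsim1$ where $x\ge x_1$ and $y<\frac54$. Where $y\ge\frac54$, we have $-h_x\gtrsim1$.

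Multiply the equation by $e^{K\varphi}\partial_x^j\psi$ and integrate over $(x_1,X)$. The field $L$ points outwards at both ends, so both boundary terms can be dropped. We obtain
\begin{multline*}
\frac d{dv}\int e^{K\varphi}(\partial_x^j\psi)^2+\int e^{K\varphi}\big(-KL\varphi-(j-\tfrac12)h_x\big)(\partial_x^j\psi)^2\\
\lesssim\int e^{K\varphi}|\partial_x^j\psi|\big(\lambda|\partial_x^{j-1}\psi|+|\partial_x^jG|\big).
\end{multline*}
For large $K$, the coefficient in the second integral is $\gtrsim1$. Combine the case $j=1$ with Lemma \ref{lem:mor}, absorbing the factor $\norm\psi_{H^1}$ by Young's inequality. Then use the case $j=2$.
\end{proof}

\subsection{The weighted hierarchy}

Let $1\le k\le\ell$. For a regular function $\Phi$ on a cone of constant $v$, set
\[
\norm\Phi_p^2:=\int_0^Xx^{-p}\Phi^2\,dx+\norm\Phi_{H^{k+2}}^2 .
\]
We call $p$ \textbf{admissible} if $0<p<4k+2$, or if $k=\ell=1$ and $-2<p<6$. Let $\chi(x)$ be a smooth nonincreasing cutoff, equal to $1$ for $x\le2x_1$ and to $0$ for $x\ge3x_1$.

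\begin{proposition}\label{prop:hier}
Let $p$ be admissible, and let $x_1$ be small in terms of $M_\pm,k,p$. Every regular solution of $\T_k\Phi=G$ satisfies
\begin{equation}\label{eq:hier}
\norm{\Phi(t)}_p^2+\int_s^t\norm\Phi_{p-1}^2\,dv\preceq\norm{\Phi(s)}_p^2+\int_s^t\norm G_{p+1}^2\,dv .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: an auxiliary problem.} Let $Z$ solve
\begin{equation}\label{eq:Z}
2LZ+kh_xZ+\chi\big(\lambda_k\partial_x^{-1}Z-m\K_kZ\big)=\chi G,\qquad Z(s)=\chi\Phi(s).
\end{equation}
It is constructed by the same iteration as before. It vanishes for $x\ge3x_1$, since $Lx<0$ on $(0,3x_1]$. Multiplication by $x^{-p}Z$ gives
\begin{multline}\label{eq:far}
\frac d{dv}\int x^{-p}Z^2+\int\Big[\tfrac12(x^{-p}h)_x+kx^{-p}h_x\Big]Z^2-\frac{\lambda_k}2\int(\chi x^{-p})_x(\partial_x^{-1}Z)^2\\
=\int\chi x^{-p}Z\,(m\K_kZ+G).
\end{multline}
The third term is nonnegative: we have $\lambda_k\ge0$, and either $p>0$ or $\lambda_k=0$. The square bracket equals $\frac12x^{1-p}(4k+2-p+O(x))$. Hence the second term controls $B^2:=\int x^{1-p}Z^2$.

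By the Cauchy--Schwarz inequality,
\[
\int_0^x|Z|\,dx'\le Cx^{p/2}B\quad(p>0),\qquad\int_0^xx'|Z|\,dx'\le Cx^{1+p/2}B\quad(p>-2).
\]
The kernel of $\K_1$ is $-12x'$. So in all admissible cases $|\K_kZ|\le Cx^{1+p/2}B$, with $C$ independent of $x_1$. The corresponding term in \eqref{eq:far} is at most $Cx_1B^2$, and is absorbed. The source term is at most $B\norm G_{p+1}$. This proves \eqref{eq:hier} for the weighted $L^2$ parts of the norms of $Z$.

\textbf{Step 2: regularity of $Z$.} For $1\le j\le k+2$, differentiating \eqref{eq:Z} gives
\[
\big\|\big(2L+(k-j)h_x\big)\partial_x^jZ\big\|_{H^0}\lesssim\lambda\big(\norm Z_{H^{j-1}}+B\big)+\norm G_{p+1}.
\]
We have $-Lx\gtrsim1$ on $[x_1,3x_1]$. So we may argue as in Lemma \ref{lem:red}, with the weight $e^{Kx}$. By induction on $j$, the whole left hand side of \eqref{eq:hier}, formed with $Z$, is bounded by the right hand side.

\textbf{Step 3: the remainder.} The function $Z^\sharp:=\Phi-Z$ satisfies
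\[
\T_kZ^\sharp=G^\sharp:=(1-\chi)\big(G-\lambda_k\partial_x^{-1}Z+m\K_kZ\big),\qquad Z^\sharp(s)=(1-\chi)\Phi(s).
\]
The source and the data vanish for $x\le2x_1$, and $\norm{G^\sharp}_{H^{k+2}}\preceq\norm G_{p+1}+\norm Z_{p-1}$. Apply Lemma \ref{lem:red} to $\partial_x^kZ^\sharp$, and integrate $k$ times from $x=0$. This bounds $\norm{Z^\sharp}_{L^2}+\norm{Z^\sharp}_{H^{k+2}}$, both uniformly in $v$ and in $L^2(dv)$.

Finally, multiply the equation for $Z^\sharp$ by $\chi x^{-p}Z^\sharp$ and repeat Step 1. The term with $\lambda_k$ has the same form, and the same sign, as in \eqref{eq:far}. The additional errors are supported in $[2x_1,3x_1]$, and are $O(\norm{Z^\sharp}_{L^2}^2+\norm{G^\sharp}_{L^2}^2)$. They have just been estimated.
\end{proof}

\begin{cor}\label{cor:decay}
Let $j\ge0$ be an integer. If $p$ and $p+2j$ are admissible and $x_1$ is small, then
\begin{equation}\label{eq:Udecay}
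\norm{U(t,s)\Phi}_p\preceq\jb{t-s}^{-j}\norm\Phi_{p+2j}.
\end{equation}
\end{cor}

\begin{proof}
The functions $\Phi_i(v)=(v-s)^iU(v,s)\Phi$ satisfy $\T_k\Phi_i=2i\Phi_{i-1}$. Apply \eqref{eq:hier} to $\Phi_i$ with exponent $p+2(j-i)$, for $i=0,\dots,j$. At each step the source is controlled by the bulk term of the previous step. For $t-s\le1$, use \eqref{eq:hier} directly.
\end{proof}

From now on $x_1=1/R$. We are free to enlarge $R$, since the field remains localized and $\jb u$ changes by a bounded factor. Only finitely many $p$ will be used for each $k$, and Theorems \ref{thm:decay} and \ref{thm:tail} use only $k\le3$.

We consider one coefficient $\psi$ of an $R$-localized field, normalized by $\norm{\psi(0)}_{H^2}\le1$. Since $\Psi_k(0)$ vanishes for $x\le x_1$, Corollary \ref{cor:decay} with $p=1$ and $j=2k$ gives
\begin{equation}\label{eq:first}
\norm{\Psi_k(v)}_1\preceq\jb v^{-2k},\qquad1\le k\le\ell .
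\end{equation}

\subsection{Transport along outgoing cones}

Let $N_j:=m\K_j\Psi_j-\lambda_j\Psi_{j+1}$. The equation $\T_j\Psi_j=0$ can be written as
\[
2L(r^{2j}\Psi_j)=2jmr^{-2}\,(r^{2j}\Psi_j)+r^{2j}N_j .
\]
Hence, on each outgoing ray issuing from $r=R$,
\begin{equation}\label{eq:transport}
r^{2j}|\Psi_j|\le e^{|j|}\Big(R^{2j}|\Psi_j|\big|_{r=R}+2\int_R^r\tilde r^{2j}|N_j|\,d\tilde r\Big).
\end{equation}

\section{Improved decay for a fixed multipole}\label{sec:fixed}

In this section $k=\ell$ and $\Phi=\Psi_\ell$, so that $\lambda_k=0$. Constants may depend on $\ell$. We set
\[
d:=\begin{cases}0,&\ell=1,\\1,&\ell\ge2,\end{cases}\qquad\nu:=2\ell+3-d,\qquad p_*:=2d-\tfrac32 .
\]
The exponent $p_*$ is admissible.

\begin{proposition}\label{prop:fixed}
We have
\begin{equation}\label{eq:fixed}
\norm{\Phi(v)}_{H^{\ell+2}}+\int_0^Xx^{1-d}|\Phi(v,x)|\,dx\lesssim\jb v^{-\nu}.
\end{equation}
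\end{proposition}

The proof uses two lemmas. The first describes the outgoing pulse.

\begin{lemma}\label{lem:pulse}
If $R$ is large in terms of $\ell$ and $M_\pm$, then $|\Phi|\lesssim r^{-2\ell}\jb u^{-2}$.
\end{lemma}

\begin{proof}
For $r\le R$ this follows from \eqref{eq:first}. Fix $t$, and let $\Theta(u)$ be the supremum of $r^{2\ell}|\Phi|$ on the part $r\ge R$, $v\le t$ of the ray $u$. By \eqref{eq:Tk} and \eqref{eq:rays},
\[
|\K_\ell\Phi|\le\frac{C_0}r\int_0^u(r+u-u')^{-2\ell-2}\Theta(u')\,du' .
\]
Here $C_0$, and $C_1$ below, do not depend on $R$. Inserting this bound and \eqref{eq:first} into \eqref{eq:transport} gives
\[
\Theta(u)\le C\jb u^{-2}+C_1\int_0^u(R+u-u')^{-2}\Theta(u')\,du' .
\]
Now
\[
\int_0^u(R+u-u')^{-2}(R+u')^{-2}du'\le8R^{-1}(R+u)^{-2}.
\]
So for $R\ge16C_1$ we obtain $\sup(R+u)^2\Theta(u)\lesssim1$, uniformly in $t$.
\end{proof}

The second lemma shows that the response to the source created by the pulse is integrable in time.

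\begin{lemma}\label{lem:kernel}
If $G$ is regular, $|G|\le x^d$ and $\norm G_{H^{\ell+2}}\le1$, then
\[
\norm{U(s+t,s)G}_{p_*}\lesssim\jb t^{-5/4}.
\]
\end{lemma}

\begin{proof}
Let $G_1=\chi(3\jb tx)G$. Then $\norm{G_1}_{p_*+2}\lesssim\jb t^{-1/4}$ and $\norm{G-G_1}_{p_*+4}\lesssim\jb t^{3/4}$. Apply \eqref{eq:Udecay} to these two pieces with $j=1$ and $j=2$, respectively.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fixed}]
By \eqref{eq:first}, it suffices to consider times $T\ge32R$. Let $\zeta$ be a fixed smooth nondecreasing function of $u/T$, equal to $0$ for $u\le T/8$ and to $1$ for $u\ge T/4$. For $T/2\le v\le T$, \eqref{eq:rays} shows that
\[
L\zeta=0,\qquad\zeta=1\ \text{ for }x\ge16/T,\qquad\zeta=0\ \text{ for }x\le1/T .
\]
In the same range of $v$, Lemma \ref{lem:pulse} and \eqref{eq:rays} give
\begin{equation}\label{eq:moment}
\int_0^{16/T}x^{1-d}|\Phi|\,dx=\int_{T/16}^\infty r^{-\nu}\,|r^{2\ell}\Phi|\,dr\lesssim T^{-\nu}.
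\end{equation}
Since $\T_\ell\Phi=0$,
\begin{equation}\label{eq:comm}
\T_\ell(\zeta\Phi)=2\lambda m\int_0^x\big[(\ell-1)x-(\ell+2)x'\big]\big(\zeta(x)-\zeta(x')\big)\Phi(x')\,dx' .
\end{equation}
The integrand vanishes unless $x'\le16/T$, and the square bracket is $O(x^dx'^{1-d})$. By \eqref{eq:moment}, the right hand side is $O(x^dT^{-\nu})$. It is affine in $x$ for $x\ge16/T$, so its $H^{\ell+2}$ norm is also $O(T^{-\nu})$.

We use \eqref{eq:duhamel} on $[T/2,T]$. By Lemma \ref{lem:kernel}, the source contributes $O(T^{-\nu})$ in the norm $\norm\cdot_{p_*}$. Lemma \ref{lem:pulse} and \eqref{eq:first} give $\norm{\zeta\Phi(T/2)}_{4\ell+1/2}\lesssim T^{-2}$. Since $4\ell+\frac12=p_*+2(\nu-2)$, the data also contribute $O(T^{-\nu})$, by \eqref{eq:Udecay}. Thus
\begin{equation}\label{eq:inner}
\norm{\zeta\Phi(T)}_{p_*}\lesssim T^{-\nu}.
\end{equation}
Now \eqref{eq:fixed} follows from \eqref{eq:moment}, \eqref{eq:inner} and the Cauchy--Schwarz inequality.
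\end{proof}

\section{Decay for the Teukolsky equations and the Maxwell system}\label{sec:decay}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
Let $W_j:=r^{2-j}\jb v^{-2-j}\jb u^{j-3}$. We shall prove that, inside $\mathcal C_R$,
\begin{equation}\label{eq:W}
|\Psi_j|\preceq W_j,\qquad j=1,0,-1 .
\end{equation}
The theorem then follows from \eqref{eq:reconstruct} by summing over spherical harmonics. Indeed, all losses are fixed powers of $\lambda$, and are compensated by the choice of $n$.

\textbf{Step 1: region of bounded $r$.} We use \eqref{eq:fixed} for $\ell=1,2$, and \eqref{eq:first} with $k=3$ for $\ell\ge3$. Sobolev embedding gives, for $r\le R$ and $-1\le j\le\min\{\ell,3\}$,
\begin{equation}\label{eq:local}
|\Psi_j|\lesssim\jb v^{-5}\quad(\ell=1),\qquad|\Psi_j|\preceq\jb v^{-6}\quad(\ell\ge2).
\end{equation}
This proves \eqref{eq:W} for $r\le R$.

\textbf{Step 2: the highest integrals.} Let $r\ge R$. We claim that
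\begin{equation}\label{eq:top}
|\Psi_3|+|\Psi_4|\preceq\jb v^{-6}\big(\jb v/\jb u\big)^{1/2}\qquad(\ell\ge2).
\end{equation}
For $\ell=2$ this follows from \eqref{eq:fixed}. For $\ell\ge3$, \eqref{eq:first} gives
\[
|\Psi_4|+|N_3|\preceq\int_0^x|\Psi_3|\,dx'\le x\norm{\Psi_3}_1\preceq r^{-1}\jb v^{-6}.
\]
By \eqref{eq:transport} and \eqref{eq:local},
\[
r^6|\Psi_3|\preceq\jb u^{-6}+\int_0^r\frac{\tilde r^5\,d\tilde r}{(\jb u+\tilde r)^6}\lesssim\frac{r^6}{\jb v^6}\Big(1+\log\frac{\jb v}{\jb u}\Big).
\]
This proves \eqref{eq:top}.

\textbf{Step 3: descent.} For $-1\le j\le\min\{\ell,2\}$ we have the implication
\begin{equation}\label{eq:descent}
|N_j|\preceq W_{j+1}\big(\jb v/\jb u\big)^{1/2}\quad\Longrightarrow\quad|\Psi_j|\preceq W_j .
\end{equation}
Indeed, the integral in \eqref{eq:transport} is then bounded by
\[
\jb u^{j-5/2}\int_0^r\frac{\tilde r^{1+j}\,d\tilde r}{(\jb u+\tilde r)^{j+5/2}}\lesssim\jb u^{j-3}\Big(\frac r{\jb v}\Big)^{2+j}=r^{2j}W_j .
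\]
The boundary term is $\preceq\jb u^{-5}$ by \eqref{eq:local}. It obeys the same bound, because $r/\jb v\gtrsim1/\jb u$.

Let $\ell\ge2$. For $j=1,2$ we have $|N_j|\preceq|\Psi_{j+1}|+|\Psi_{j+2}|$. Since $\jb v^{-6}\lesssim W_3$, estimates \eqref{eq:top} and \eqref{eq:descent} give $|\Psi_2|\preceq W_2$. It follows that $|N_1|\preceq W_2$. For $\ell=1$, \eqref{eq:fixed} gives directly $|N_1|\lesssim\jb v^{-5}\le W_2$.

In both cases, \eqref{eq:descent} yields \eqref{eq:W} for $j=1$. Since $N_0=-\lambda\Psi_1$ and $N_{-1}=-\lambda\Psi_0$, two further applications of \eqref{eq:descent} complete the proof.
\end{proof}

\section{The tails}\label{sec:tails}

We keep the notation of Section \ref{sec:fixed}, with $\ell\in\{1,2\}$.

\subsection{The amplitude of the pulse}

\begin{lemma}\label{lem:I}
For every regular solution of $\T_\ell\Phi=0$, the integral
\[
\I(v):=\int_R^\infty r^{2\ell}\Phi\,dr=\int_0^{x_1}x^{-2\ell-2}\Phi\,dx
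\]
has a limit $I$ as $v\to\infty$, which does not depend on the large radius $R$. There are data, depending only on $M_\pm$, for which $I\ne0$.
\end{lemma}

\begin{proof}
Let $J_i=\int_0^xx'^i\Phi\,dx'$. The equation can be written as
\begin{align}
2\partial_v(x^{-4}\Phi)&=\partial_x\big(x^{-4}h\Phi+4mx^{-3}J_1\big)&&(\ell=1),\label{eq:cons}\\
2\partial_v(x^{-6}\Phi)&=\partial_x\big(x^{-6}h\Phi-3mx^{-4}J_0+\tfrac{48}5mx^{-5}J_1\big)-\tfrac35mx^{-4}\Phi&&(\ell=2).\notag
\end{align}
In both cases $|d\I/dv|\lesssim\norm\Phi_{4\ell-3/4}$. H\"older's inequality and \eqref{eq:Udecay} give
\[
\norm{\Phi(v)}_{4\ell-3/4}\lesssim\norm{\Phi(v)}_{4\ell-1/4}^{3/4}\norm{\Phi(v)}_{4\ell-9/4}^{1/4}\lesssim\jb v^{-5/4}\norm{\Phi(0)}_{4\ell+7/4}.
\]
So $I$ exists, and $|I-\I(0)|\lesssim\norm{\Phi(0)}_{4\ell+7/4}$. It is independent of $R$ because $\Phi\to0$ for bounded $r$.

Now fix $x_1$ in terms of $M_\pm$. Take $\Phi(0,x)=f(x/\delta)$, where $f\ge0$ is a nonzero bump function supported in $(1,2)$ and $2\delta<x_1$. Then $\I(0)$ is a positive multiple of $\delta^{-2\ell-1}$, whereas $\norm{\Phi(0)}_{4\ell+7/4}\lesssim\delta^{-2\ell-3/8}$. Hence $I\ne0$ for small $\delta$.
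\end{proof}

We return to a normalized, $R$-localized solution. For $T/2\le v\le T$, let
\[
J(v):=\int_0^Xx^{1-d}(1-\zeta)\Phi\,dx=\int_R^\infty(1-\zeta)r^{-\nu}\,r^{2\ell}\Phi\,dr .
\]
By \eqref{eq:rays}, on the support of $\Phi$,
\[
\big|(1-\zeta)(v/r)^\nu-2^\nu\big|\lesssim(\jb u+\log T)/T .
\]
Lemma \ref{lem:pulse} therefore yields
\begin{equation}\label{eq:J}
v^\nu J(v)=2^\nu\I(v)+O(T^{-1}\log T).
\end{equation}

\subsection{The dipole}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
The existence of $I$ and its bound follow from Lemma \ref{lem:I} and its proof. By \eqref{eq:local}, the multipoles $\ell\ge2$ contribute $O(\D v^{-6})$ to \eqref{eq:tail}. So let $\ell=1$ and $T\ge32R$. From \eqref{eq:cons} and \eqref{eq:fixed} we get $\I(v)=I+O(v^{-4})$. Hence, by \eqref{eq:J},
\[
J(v)=32Iv^{-5}+O(T^{-6}\log T).
\]

Define
\[
\Phi_*:=2m(T)-\frac1x,\qquad\beta:=\frac{128\,m(T)I}{T^5},\qquad Z:=\zeta\,(\Phi-\beta\Phi_*).
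\]
The operator $\T_1$ can be applied to $\Phi_*$, since $\lambda_1=0$ and $x\Phi_*$ is bounded. A direct calculation gives
\[
\T_1\Phi_*=-3+4\big(m(T)-m(v)\big)x .
\]
The difference $\T_1(\zeta\Phi_*)-\zeta\T_1\Phi_*$ is the right hand side of \eqref{eq:comm}, with $\Phi_*$ in place of $\Phi$. It is $O(T^{-1})$, and is independent of $x$ for $x\ge16/T$.

It follows that $\T_1Z=O(T^{-5})$ for $T/2\le v\le T$. For $x\ge16/T$ we have, more precisely,
\[
\T_1Z=-12m(v)J(v)+3\beta-4\beta\big(m(T)-m(v)\big)x+O(T^{-6}),
\]
with an error independent of $x$. Since $12\cdot32=3\cdot128$, this is an affine function of $x$ whose coefficients are
\[
\lesssim T^{-5}\Big(|I|\,|m(T)-m(v)|+\frac{T-v+\log T}T\Big).
\]

We apply \eqref{eq:duhamel} to $Z$ on $[T/2,T]$, and split the source smoothly into a part supported in $x\le32/T$ and a part supported in $x\ge16/T$. There are three contributions to $\norm{Z(T)}_{-3/2}$.
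\begin{itemize}
\item The first part of the source is $O(T^{-21/4})$ in the norm $\norm\cdot_{1/2}$. By \eqref{eq:Udecay} with $j=1$, it contributes $O(T^{-21/4}\log T)$.
\item By Lemma \ref{lem:kernel}, the second part contributes $O(T^{-5}|I|\omega(T)+T^{-21/4})$.
\item The function $Z(T/2)$ is supported in $x\ge1/T$. It is $O(rT^{-5})$ by \eqref{eq:W}, and its $H^3$ norm is $O(T^{-5})$ by \eqref{eq:fixed}. So $\norm{Z(T/2)}_{9/2}\lesssim T^{-9/4}$. By \eqref{eq:Udecay} with $j=3$, the data contribute $O(T^{-21/4})$.
\end{itemize}
Therefore
\[
\norm{Z(T)}_{H^3}\lesssim T^{-5}\big(|I|\omega(T)+T^{-1/5}\big).
\]
For $r\le R$ we have $\partial_xZ=\psi-\beta r^2$, and \eqref{eq:tail} follows.

Finally, the field with $I\ne0$ from Lemma \ref{lem:I} is $R$-localized for a radius $R$ which depends only on $M_\pm$. The constant $C$ in \eqref{eq:tail} is uniform in $\varepsilon\le\varepsilon_0$, and $\omega=O(\varepsilon^{1/4})$. After decreasing $\varepsilon_0$, we have $C\omega\le64M_-$ for this $R$. The lower bound then follows from \eqref{eq:tail}.
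\end{proof}

\begin{remark}
The estimate for $Z$ also determines the extreme components. By \eqref{eq:reconstruct}, for $r\le R$ and up to the error in \eqref{eq:tail},
\[
(\dive-i\curl)\alpha=\Big(1-\frac{2m}r\Big)\frac{128\,mI}{v^5},\qquad(\dive+i\curl)\abar=\frac{256\,mI}{v^5}.
\]
\end{remark}

\subsection{The quadrupole}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
The upper bound follows from Proposition \ref{prop:fixed} and \eqref{eq:reconstruct}.

Let $m$ have period $P$. By Lemma \ref{lem:I}, there is a localized solution with $\ell=2$ and $I\ne0$. Suppose that $v^6\psi\to0$ uniformly on every set $r\le R'$. We show that $m$ is then constant.

Consider the functions $(iP)^6\Psi_j(iP+v,x)$, $i\in\mathbb N$, on the set $\{0<v<P,\ 0<x<X(v)\}$. At each time $T=iP+v$, split $\Psi_2=\zeta\Psi_2+(1-\zeta)\Psi_2$. By \eqref{eq:inner}, $T^6\zeta\Psi_2$ is bounded in $L^2$. By \eqref{eq:moment} and \eqref{eq:J}, the measure $T^6(1-\zeta)\Psi_2\,dx$ has bounded variation and converges to the point mass $64I$ at $x=0$.

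Along a subsequence, the rescaled functions therefore converge in distributions to limits $\Psi_j^\infty$, for $0\le j\le4$. The limit $\Psi_2^\infty$ is square integrable, and
\[
\Psi_3^\infty=64I+\int_0^x\Psi_2^\infty\,dx',\qquad\Psi_4^\infty=\int_0^x\Psi_3^\infty\,dx' .
\]
Since $m$ is periodic, the equations $\T_j\Psi_j=0$ pass to the limit. For $j=0,1,2$ they read
\begin{align*}
2L\Psi_0^\infty+6\Psi_1^\infty&=0,\\
(2L+h_x)\Psi_1^\infty+4\Psi_2^\infty&=12m(\Psi_3^\infty-x\Psi_2^\infty),\\
(2L+2h_x)\Psi_2^\infty&=m(48\Psi_4^\infty-36x\Psi_3^\infty).
\end{align*}
By assumption $\Psi_0^\infty=0$. The first equation gives $\Psi_1^\infty=0$, so $\Psi_2^\infty$ depends only on $v$. The second then gives $\Psi_2^\infty=192\,I\,m(v)$. With this, the third reduces to $\partial_v\Psi_2^\infty=0$. Since $I\ne0$, the mass is constant.
\end{proof}

\appendix

\section{Derivation of the null decomposition}\label{app}

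The Maxwell system is conformally invariant. So we may use the product metric
\[
x^2g=-h\,dv^2-2\,dv\,dx+g_{\Sp}.
\]
Its first factor has determinant $-1$, and inverse $-2\partial_v\partial_x+h\partial_x^2$. For $a\in\{v,x\}$, let $G_a$ be the one-form $F_{Aa}$ on the sphere. Then
\[
F_{vx}=-r^2\rho,\qquad F_{AB}=r^2\sigma\,\epsilon_{AB},\qquad G_x=r^3\abar,\qquad G_v=r\alpha+\tfrac12hG_x .
\]
The components of $dF=0$ are
\[
\curl G_a=-\partial_a(r^2\sigma),\qquad\partial_xG_v-\partial_vG_x=r^2D\rho .
\]
The components of $\nabla^\mu F_{\mu\nu}=0$ are
\begin{gather*}
\dive G_x=-\partial_x(r^2\rho),\qquad\dive G_v=(\partial_v-h\partial_x)(r^2\rho),\\
\partial_vG_x+\partial_x(G_v-hG_x)=r^2\,{}^*D\sigma .
\end{gather*}
The four scalar equations are equivalent to \eqref{eq:mw1}. The two remaining equations read
\[
\partial_x(r\alpha)-(L-\tfrac12h_x)G_x=r^2D\rho,\qquad\partial_x(r\alpha)+(L-\tfrac12h_x)G_x=r^2\,{}^*D\sigma .
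\]
Their sum and difference give \eqref{eq:mw2}.

\end{document}
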